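\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hh}{\mathsf{h}}

\begin{document}

\title[Discrete self-similarity below the parabolic exponent]{On discrete self-similarity below the parabolic exponent for incompressible 3D Euler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study time-periodic similarity profiles for 3D Euler on bounded domains which the self-similar flow can only leave. In axisymmetry, conservation of circulation forces the exponent of such a profile to satisfy $\gamma\geq 1/2$. We prove that without symmetry there is no such restriction: for every $\gamma>0$ there is a smooth profile with nowhere vanishing vorticity. Kelvin's theorem gives $2\gamma+\hh\geq 1$, where $\hh$ is the backward-in-time stretching exponent of the flow, and we show that this inequality is sharp for every $\gamma\leq 1/2$. The same fields solve the Navier-Stokes equations. The solutions are local: their extension to $\Rr^3$ requires a force, which acts only on fluid that has permanently left the collapsing region.
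\end{abstract}

\maketitle

\section{Introduction}

A self-similar singularity gathers vorticity into a region which shrinks to a point. An ideal fluid cannot create circulation, so Kelvin's theorem should limit how much vorticity can be gathered. The purpose of this paper is to determine that limit when the similarity profile is allowed to depend on time.

We consider the incompressible Euler ($\nu=0$) and Navier-Stokes ($\nu>0$) equations in three dimensions,
\begin{equation}
\partial_t u+u\cdot\nabla u+\nabla p=\nu\Delta u,\qquad \nabla\cdot u=0,\qquad \omega=\nabla\times u,
\label{eq:NS}
\end{equation}
and we place the singularity at $(x,t)=(0,0)$. A solution is \emph{discretely self-similar} with exponent $\gamma$ if
\begin{equation}
u(x,t)=\lambda^{1-\gamma}u(\lambda^\gamma x,\lambda t)
\label{eq:DSS}
\end{equation}
for some $\lambda>1$, and self-similar if this holds for all $\lambda$. The vorticity then has size $(-t)^{-1}$ on the length scale $(-t)^\gamma$, and the circulation at this scale is $(-t)^{2\gamma-1}$. When $\gamma<1/2$ the circulation diverges, and with it the local Reynolds number. This is the only range in which viscosity is a perturbation of the inviscid collapse.

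Finite kinetic energy requires $\gamma\geq 2/5$; see~\cite{Constantin94} and~\cite[Theorem 2.1]{CIV1}. Discretely self-similar solutions have been excluded under decay or energy hypotheses in~\cite{ChaeTsai,ChaeWolf,Xue}. Constantin, Ignatova, and Vicol~\cite{CIV1} identified the conservation of circulation as the reason to expect $\gamma\geq1/2$. They proved this bound for stationary profiles which are axisymmetric, or which are outgoing near each stagnation point. Hou and Yang~\cite{HouYang} then excluded $\gamma=1/2$ for smooth stationary axisymmetric profiles.

The axisymmetric argument of~\cite{CIV1} does not need a stationary profile. In~\cite{CIV2} it was used to prove regularity of axisymmetric Navier-Stokes solutions which are bounded in $C^2$ at a length $\ell(t)\gg(-t)^{1/2}$. The case without symmetry is left open in~\cite[Remark 1.4]{CIV2}, both for $\ell=(-t)^\gamma$ with $2/5\leq\gamma<1/2$ and for logarithmic enlargements of the parabolic length. Blowup from smooth data has meanwhile been announced for Euler, by multi-scale constructions~\cite{ABC,OpenAI}, and for Navier-Stokes with a smooth force~\cite{OpenAI}. The question considered here concerns collapse at a single length scale.

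In~\cite{CIV1,CIV2,HouYang} the vorticity is eliminated in the same way. One follows a particle of the collapsing region backward in time, and applies a conservation law along its past. For a sublinear profile, this past lies in a fixed ball in similarity variables, because the flow crosses every large sphere outward. It is natural to ask whether $\gamma\geq1/2$ holds whenever the Euler equations are satisfied on a bounded domain which the flow can only leave.

We prove that it does not. For every $\gamma>0$ there is a smooth, time-periodic profile on such a domain whose vorticity vanishes nowhere; see Theorem~\ref{thm:main}. No fluid enters the domain and no force acts inside it, yet for $\gamma<1/2$ the circulation at the collapse scale tends to infinity. The theorem also shows exactly what is left of the circulation bound. Kelvin's theorem gives $2\gamma+\hh\geq1$, where $\hh$ is the exponential rate at which the self-similar flow stretches backward in time (Proposition~\ref{prop:Kelvin}), and our profiles come arbitrarily close to equality.

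The vorticity of these solutions is uniform in space, so they also solve~\eqref{eq:NS} for every $\nu>0$. The construction works at all the lengths left open in~\cite[Remark 1.4]{CIV2}; see Theorem~\ref{thm:length}.

We do not construct an unforced singularity on $\Rr^3$. The pressure which drives the collapse is supplied from outside the domain, and whether the fluid can supply it by itself remains open. What we settle is the local problem. A proof of $\gamma\geq1/2$ for general time-dependent profiles has to use the equations outside the outgoing domain, or some property that our examples lack, such as a round domain or analyticity in time.

The mechanism is as follows. Inside a rigidly rotating ball we single out a thin helical ramp with many floors, so that the same vortex lines pierce many of them. A potential flow, multivalued in the horizontal plane but single-valued on the ramp, lays the floors side by side. A linear flow then draws the resulting plate into a smaller ball. The old vorticity flux has now been counted once for each floor.

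Amplifying a flux by folding is the idea of the rope dynamo of Vainshtein and Zeldovich~\cite{VZ,ChildressGilbert}. Linear Euler flows are classical (see~\cite{CraikCriminale}), and potential flows are used to deform material regions in Lagrangian controllability~\cite{GlassHorsin}. Tao~\cite{Tao} showed that conservation of energy and circulation is compatible with blowup when the Biot-Savart law is modified. The new point here is that the fold can be carried out by an exact solution of the unmodified equations, which restores the vorticity exactly. The cycle can therefore be repeated indefinitely, with uniform bounds on all derivatives.

\section{On periodic profiles in an outgoing domain}

\subsection{The self-similar ansatz}
We write
\begin{equation*}
u=(-t)^{\gamma-1}U(y,\tau),\qquad p=(-t)^{2\gamma-2}P(y,\tau),\qquad y=\frac{x}{(-t)^\gamma},\qquad \tau=-\log(-t),
\end{equation*}
and we set $V=\gamma y+U$ and $\Omega=\nabla\times U$. The Euler equations become
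\begin{equation}
\partial_\tau U+(1-\gamma)U+V\cdot\nabla U+\nabla P=0,\qquad \nabla\cdot U=0,
\label{eq:profile}
\end{equation}
and~\eqref{eq:DSS} says that $U$ is periodic in $\tau$. Throughout, $B_r$ is the open ball of radius $r$ about the origin.

\begin{definition}
\label{def:outgoing}
An \emph{outgoing periodic profile} consists of a period $\tau_*>0$, a nonempty open set $\cD\subset\Rr^3\times\Rr$, and a smooth solution $(U,P)$ of~\eqref{eq:profile} on a neighborhood of $\overline{\cD}$, such that:
\begin{itemize}[leftmargin=2em]
\item $\cD$, $U$, and $P$ are $\tau_*$-periodic in $\tau$, and $y$ is bounded on $\cD$;
\item $\partial\cD$ is a smooth hypersurface, along which the space-time vector $(V,1)$ points strictly outward.
\end{itemize}
The profile is \emph{nontrivial} if $\Omega\not\equiv0$ in $\cD$.
\end{definition}

If a smooth periodic solution of~\eqref{eq:profile} on $\Rr^3\times\Rr$ satisfies $U=\mathsf{o}(|y|)$ uniformly in $\tau$, then its restriction to $B_R\times\Rr$ is an outgoing periodic profile for all large $R$. This is the setting of~\cite[Section 3.5]{CIV1} and~\cite[Proposition 1]{HouYang}.

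\subsection{The circulation bound}
For $(a,\tau)\in\overline\cD$ and $s\geq0$, let $Y_s(a,\tau)$ be the position at time $\tau-s$ of the trajectory of $V$ which passes through $a$ at time $\tau$. By the outgoing condition, this trajectory lies in $\cD$ for all $s>0$. We define the \emph{backward stretching exponent}
\begin{equation*}
\hh:=\limsup_{s\to\infty}\frac1s\log\sup_{\overline\cD}|\nabla_aY_s| .
\end{equation*}
The following is a direct consequence of the self-similar Kelvin theorem of~\cite[Section 3.4.2]{CIV1}.\footnote{Arnaud and Fejoz~\cite{ArnaudFejoz} prove related inequalities, in terms of entropy, for invariant manifolds of conformally symplectic systems.}

\begin{proposition}
\label{prop:Kelvin}
A nontrivial outgoing periodic profile satisfies $\gamma>0$ and $2\gamma+\hh\geq1$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:Kelvin}]
Let $D$ be a nonempty time slice of $\cD$. The map $Y_{\tau_*}$ sends the compact set $\overline D$ into the open set $D$. Since $\nabla\cdot V=3\gamma$, it multiplies volumes by $e^{-3\gamma\tau_*}$. Hence $\gamma>0$.

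Let $C$ be a loop in the slice at time $\tau$. Kelvin's theorem reads
\[
\oint_C U(y,\tau)\cdot dy=e^{-(1-2\gamma)s}\oint_{Y_s(C,\tau)}U(y,\tau-s)\cdot dy .
\]
The right side is at most $e^{-(1-2\gamma)s}\,|C|\sup_{\overline\cD}|U|\,\sup_{\overline\cD}|\nabla_aY_s|$ in absolute value. If $\hh<1-2\gamma$, this tends to zero as $s\to\infty$. Then every circulation vanishes, and $\Omega\equiv0$.
\end{proof}

Our main result is that neither inequality can be improved.

\begin{theorem}
\label{thm:main}
Let $0<\gamma\leq1/2$ and $\varepsilon>0$. There exists an outgoing periodic profile with exponent $\gamma$, whose domain contains $B_c\times\Rr$ for some $c>0$, such that $\Omega=\Omega(\tau)$ is independent of $y$ and never vanishes, and
\[
1-2\gamma\leq\hh\leq1-2\gamma+\varepsilon .
\]
\end{theorem}

\begin{remark}
We make three comments on the statement.
\begin{itemize}[leftmargin=2em]
\item[(a)] The linear field $U=(-\frac12y_1,-\frac12y_2,y_3)+\frac12e_3\times y$ solves~\eqref{eq:profile} for every $\gamma$. It is outgoing on a ball if and only if $\gamma>1/2$; for $\gamma<1/2$ it imports its circulation through the boundary. Together with this example, Proposition~\ref{prop:Kelvin} and Theorem~\ref{thm:main} show that the exponents of nontrivial outgoing periodic profiles are exactly the numbers $\gamma>0$.
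\item[(b)] There is no axisymmetric example with $\gamma<1/2$, by the proof of~\cite[Theorem 4.5]{CIV1}. Indeed, $e^{(1-2\gamma)\tau}rU_\theta$ is constant along trajectories, and letting $\tau\to-\infty$ gives $U_\theta\equiv0$. Then $e^{(1+\gamma)\tau}\Omega_\theta/r$ is constant along trajectories, and $\Omega_\theta\equiv0$.
\item[(c)] The time slices of our domain are not round. During part of each period they are helical ramps.
\end{itemize}
\end{remark}

The proof of Theorem~\ref{thm:main} is given in Section~\ref{sec:periodic}.

\section{Exact solutions with uniform vorticity}
\label{sec:cycle}

Since the Euler equations are reversible, we may build one cycle of the collapse backward in time. The goal is then to divide the vorticity of a rotating unit ball by a large number $\Lambda$, while keeping the fluid in a small ball. A linear flow would spread the fluid over a radius of at least $\Lambda^{1/2}$, which corresponds to $\gamma=1/2$. We show that a radius of order $\log\Lambda$ is enough.

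\begin{proposition}
\label{prop:cycle}
Let $\Lambda\geq10^6$ and $1\leq\rho\leq\Lambda^{1/2}$. There exist a smooth curve $\omega^0\colon[0,2]\to\Rr^3\setminus\{0\}$, a vector field $v$ and a function $q$ in $C_c^\infty(\Rr^3\times(0,2))$ with $\nabla\cdot v=0$, and a smooth family of embeddings $X(\cdot,t)\colon B_2\to\Rr^3$ with $X(a,0)=a$ and $X(0,t)=0$, such that the fields
\begin{equation}
u^0=\tfrac12\,\omega^0(t)\times x+v,\qquad p^0=\tfrac18|\omega^0(t)\times x|^2+q
\label{eq:u0}
\end{equation}
have the following properties.
\begin{itemize}[leftmargin=2.5em]
\item[(i)] For $|a|<3/2$ we have $\partial_tX=u^0(X,t)$. On the tube $\{(X(a,t),t)\colon|a|<3/2,\ 0\leq t\leq2\}$, the pair $(u^0,p^0)$ solves the Euler equations and $\nabla\times u^0=\omega^0(t)$.
\item[(ii)] We have $\omega^0=e_3$ near $t=0$, and $\omega^0=\Lambda^{-1}n$ near $t=2$, for a fixed unit vector $n$.
\item[(iii)] There is an absolute constant $C_0$ such that, for all $a\in B_2$,
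\begin{equation}
|X(a,2)|\leq3\rho+301\log\Lambda,\qquad |\nabla_aX(a,2)|\leq C_0\,\rho^{-1}\Lambda\log\Lambda .
\label{eq:cycle:bounds}
\end{equation}
\end{itemize}
\end{proposition}

The proof occupies the rest of this section. We fix the parameters
\begin{equation}
\eta=\frac1{50\log\Lambda},\qquad b=\Lambda^{1/2},\qquad H=\frac3\eta,\qquad s_0=\frac b\eta,\qquad L=\log\frac{s_0}\rho .
\label{eq:parameters}
\end{equation}
Since $\Lambda\geq10^6$, we have $\rho<s_0\leq\Lambda$. Therefore
\begin{equation}
0<\eta L\leq\tfrac1{50},\qquad \eta<\tfrac1{600}.
\label{eq:etaL}
\end{equation}
By a \emph{rigid rotation} with vorticity $\omega$ we mean the solution $u=\frac12\omega\times x$, $p=\frac18|\omega\times x|^2$, with $\omega$ constant.

\subsection{Flattening the ball}
Let $\beta\colon[0,1]\to[0,1]$ be smooth, equal to $0$ near $t=0$ and to $1$ near $t=1$. Define $G(t)\in SL_3(\Rr)$ by
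\[
G(t)a=\bigl(b^{\beta}a_1,\ b^{\beta}a_2,\ b^{-2\beta}a_3+\beta Ha_2\bigr).
\]
This deformation can be realized by an Euler flow, up to a rotation. Let $K$ be the antisymmetric matrix with $Kx=e_3\times x$, and let $Q(t)\in SO(3)$ solve $\dot Q=QW$, $Q(0)=\mathrm{Id}$, where $W$ is the antisymmetric matrix
\[
W=\tfrac12\,G^{-\intercal}\bigl(K-G^\intercal\dot G+\dot G^\intercal G\bigr)G^{-1}.
\]
The matrix $F=QG$ satisfies $F^\intercal\dot F=G^\intercal WG+G^\intercal\dot G$, and hence
\begin{equation}
F^\intercal\dot F-\dot F^\intercal F=K .
\label{eq:Cauchy}
\end{equation}
Differentiating~\eqref{eq:Cauchy} shows that $F^\intercal\ddot F$ is symmetric, and so is $\ddot FF^{-1}$. Thus, for $0\leq t\leq1$,
\[
X(a,t)=F(t)a,\qquad u=\dot FF^{-1}x,\qquad p=-\tfrac12\,x\cdot\ddot FF^{-1}x
\]
is an incompressible Euler flow. By~\eqref{eq:Cauchy} we have $\nabla u-(\nabla u)^\intercal=F^{-\intercal}KF^{-1}$. Since $\det F=1$, this says that the vorticity is
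\[
\omega^0(t)=F(t)e_3=b^{-2\beta}Q(t)e_3 .
\]

Near $t=0$ and $t=1$ we have $\dot G=0$. There the matrix $\dot FF^{-1}=\dot QQ^\intercal$ is antisymmetric, so $u=\frac12\omega^0\times x$ and $\dot\omega^0=\frac12\omega^0\times\omega^0=0$. The flow is therefore a rigid rotation, with vorticity $e_3$ near $t=0$, and with vorticity $\Lambda^{-1}n$ near $t=1$, where $n=Q(1)e_3$.

For $1\leq t\leq2$ we work in the orthonormal basis $Q(1)e_j$. In this basis the vorticity at time $1$ is $we_3$, with $w=\Lambda^{-1}$, and the fluid is a thin tilted plate:
\begin{equation}
X(a,1)=\bigl(ba_1,\ ba_2,\ \Lambda^{-1}a_3+Ha_2\bigr).
\label{eq:plate}
\end{equation}

\subsection{Winding the plate}
We now wind the plate around a vertical axis, keeping the height of each particle fixed. The axis is placed at distance $s_0$ from the center of the plate. In the complex horizontal coordinate $\xi=s_0+x_1+ix_2$, the particle $a$ is located at time $1$ at
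\[
\xi=s_0e^{\sigma_0+i\theta_0},\qquad\mbox{where}\qquad \sigma_0+i\theta_0=\log\bigl(1+\eta(a_1+ia_2)\bigr).
\]
For $a\in B_2$ we have $|\sigma_0|,|\theta_0|<3\eta$.

\subsubsection{The trajectories}
For $0\leq l\leq L$, define $\sigma$, $m$, and $\theta$ by
\begin{equation}
\frac{d\sigma}{dl}=E(\sigma):=1-e^{-2\sigma}(1+2\sigma),\quad \sigma|_{l=0}=\sigma_0,\qquad
m=\exp\Bigl(2\int_0^le^{-2\sigma}dl'\Bigr),\qquad \theta=m\theta_0 .
\label{eq:ODE}
\end{equation}
The double zero of $E$ at the origin keeps the radial distortion bounded. Indeed, $E(0)=0$ and $E'(\sigma)=4\sigma e^{-2\sigma}$, so that
\[
0\leq E(\sigma)\leq4\sigma^2\leq144\eta^2,\qquad |E'(\sigma)|\leq48\eta,\qquad\mbox{for}\qquad|\sigma|\leq6\eta .
\]
By~\eqref{eq:etaL} we have $144\eta^2L<3\eta$ and $48\eta L<1$. A continuity argument gives, for $0\leq l\leq L$,
\begin{equation}
-3\eta<\sigma<6\eta,\qquad e^{-1}\leq\frac{\partial\sigma}{\partial\sigma_0}\leq e .
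\label{eq:sigma}
\end{equation}
In particular $e^{-2\sigma}\leq1+12\eta$, and therefore
\begin{equation}
1\leq m\leq e^{2L+24\eta L}\leq2s_0^2\rho^{-2}.
\label{eq:m}
\end{equation}

Let $s\colon[1,2]\to[\rho,s_0]$ be smooth and non-increasing, equal to $s_0$ near $t=1$ and to $\rho$ near $t=2$. We set $l=\log(s_0/s(t))$ and move the particles according to
\begin{equation}
\xi(a,t)=s(t)\exp\Bigl(\sigma+i\theta+\tfrac i2w(t-1)\Bigr),\qquad x_3(a)=\Lambda^{-1}a_3+Ha_2 .
\label{eq:winding}
\end{equation}

\subsubsection{The floors do not meet}
By~\eqref{eq:sigma} and~\eqref{eq:m}, the map $a\mapsto(\xi,x_3)$ is a local diffeomorphism of $B_2$ at each time. We claim that it is injective.

Suppose that $a$ and $a'$ have the same image. Then $\sigma=\sigma'$, and hence $\sigma_0=\sigma_0'$ and $m=m'$. It follows that $\theta_0-\theta_0'=2\pi j/m$ for an integer $j$. Since $a_2=\eta^{-1}e^{\sigma_0}\sin\theta_0$, we obtain from~\eqref{eq:m}, $\rho\geq1$, and $s_0^2=\Lambda\eta^{-2}$ that
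\[
|a_2-a_2'|\geq\frac{|\theta_0-\theta_0'|}{2\eta}=\frac{\pi|j|}{\eta m}\geq\frac{\pi|j|\eta}{2\Lambda}.
\]
On the other hand, the two heights agree, so that
\[
\frac3\eta\,|a_2-a_2'|=\frac{|a_3-a_3'|}\Lambda<\frac4\Lambda .
\]
Thus $3\pi|j|<8$, and $j=0$. This gives $(a_1,a_2)=(a_1',a_2')$, and then $a_3=a_3'$, which proves the claim.

Consequently $\sigma$ and $\theta$ are smooth, single-valued functions on the space-time region occupied by the fluid, although $\theta$ may range over many multiples of $2\pi$.

\subsubsection{The motion is an Euler flow}
In the frame which rotates about the axis $\{\xi=0\}$ with angular velocity $w/2$, the functions $r=se^\sigma$ and $\theta$ are local polar coordinates. Since $\dot l=-\dot s/s$, we obtain from~\eqref{eq:ODE} that
\[
\dot r=\frac{s\dot s\,(1+2\sigma)}r,\qquad r\dot\theta=-\frac{2s\dot s\,\theta}r .
\]
The velocity in this frame is therefore $\nabla\varphi$, where
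\[
\varphi+i\psi=s\dot s\,(\zeta+\zeta^2),\qquad \zeta=\log(r/s)+i\theta .
\]
The function $\zeta$ is locally holomorphic in the horizontal variable. Hence $\Delta\varphi=0$, and the Coriolis term is a gradient: $we_3\times\nabla\varphi=w\nabla\psi$. The Euler equations in the rotating frame are
\[
\partial_t\nabla\varphi+\nabla\varphi\cdot\nabla\nabla\varphi+we_3\times\nabla\varphi+\nabla\bigl(p-\tfrac18w^2r^2\bigr)=0,
\]
and they hold with the single-valued pressure
\[
p=\tfrac18w^2r^2-\partial_t\varphi-\tfrac12|\nabla\varphi|^2-w\psi .
\]
Thus~\eqref{eq:winding} is a volume-preserving Euler flow. Its vorticity in the fixed frame is $we_3$.

\subsubsection{Recentering}
The particle $a=0$ has $\sigma=\theta=x_3=0$. Its horizontal position is $\xi_c(t)=s(t)e^{iw(t-1)/2}$. We define
\[
X(a,t)=\bigl(\xi(a,t)-\xi_c(t),\ x_3(a)\bigr),\qquad 1\leq t\leq2,
\]
which agrees with~\eqref{eq:plate} at $t=1$. This translation preserves the Euler equations and the vorticity: it subtracts $\dot\xi_c$ from the velocity and adds $\ddot\xi_c\cdot x$ to the pressure. We normalize the pressure to vanish at $x=0$.

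Near $t=1$ and $t=2$ we have $\varphi=\psi=0$ and $\ddot\xi_c=-\frac14w^2\xi_c$. There the recentered flow is the rigid rotation with vorticity $we_3$. The two stages therefore join smoothly at $t=1$, and (ii) holds.

\subsection{Conclusion of the proof of Proposition~\ref{prop:cycle}}
At $t=2$, the bounds~\eqref{eq:sigma} give $|\xi-\xi_c|\leq\rho(e^{6\eta}+1)\leq3\rho$. Moreover $|x_3|\leq2\Lambda^{-1}+2H\leq301\log\Lambda$. This is the first bound in~\eqref{eq:cycle:bounds}.

For the second, \eqref{eq:ODE} and~\eqref{eq:sigma} give $|\partial_{\sigma_0}\log m|\leq24L$. Hence
\[
\partial_{\theta_0}\theta=m,\qquad |\partial_{\sigma_0}\theta|\leq72\eta Lm\leq2m .
\]
We also have $|\nabla_a\sigma_0|+|\nabla_a\theta_0|\leq C\eta$, where $C$ denotes an absolute constant. Using~\eqref{eq:m} and~\eqref{eq:parameters}, we find
\[
|\nabla_a\xi(a,2)|\leq C\rho\,\eta\,m\leq C\,\frac{\eta s_0^2}\rho=C\,\frac\Lambda{\eta\rho}.
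\]
Since $|\nabla_ax_3|\leq1+H$, this proves (iii).

So far $(u,p)$ is defined only on $X(B_2,t)$, and it remains to extend it. The differences $u-\frac12\omega^0\times x$ and $p-\frac18|\omega^0\times x|^2$ vanish for $t$ near $0$ and near $2$. Fix $\chi_0\in C_c^\infty(B_2)$ with $\chi_0=1$ on $B_{3/2}$. We obtain $q$ by multiplying the second difference by $\chi_0\circ X^{-1}$.

Let $Z(a,t)$ be the pull-back of the first difference under $X(\cdot,t)$. Since $X(\cdot,t)$ preserves volume, $Z$ is divergence free on $B_2$. The field
\[
\nabla_a\times\Bigl(\chi_0(a)\int_0^1\mu\,Z(\mu a,t)\times a\,d\mu\Bigr)
\]
is divergence free, has compact support in $B_2\times(0,2)$, and equals $Z$ on $B_{3/2}$. We let $v$ be its push-forward under $X(\cdot,t)$, extended by zero. Then~\eqref{eq:u0} agrees with $(u,p)$ on $X(B_{3/2},t)$, and (i) follows.\qed

\section{On collapse at a prescribed length scale}

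\subsection{Repeating the cycle}
We call a continuous function $\ell\colon(-\infty,0)\to(0,\infty)$ \emph{admissible} if there are constants $c_0,\gamma_0,\gamma_1>0$ such that
\begin{equation}
c_0\Bigl(\frac t{t'}\Bigr)^{\gamma_0}\leq\frac{\ell(t)}{\ell(t')}\leq\frac1{c_0}\Bigl(\frac t{t'}\Bigr)^{\gamma_1},\qquad\mbox{for all}\qquad t\leq t'<0 .
\label{eq:admissible}
\end{equation}
Examples are $(-t)^\gamma$ with $\gamma>0$, and $(-t)^{1/2}(\log(e+1/|t|))^\alpha$ with $\alpha>0$.

\begin{theorem}
\label{thm:length}
Let $\ell$ be admissible. There exist a smooth pair $(u,p)$ on $\Rr^3\times(-\infty,0)$ with $\nabla\cdot u=0$, an open set $\cN\subset\Rr^3\times(-\infty,0)$, and positive constants $c,C,C_j$, with the following properties.
\begin{itemize}[leftmargin=2.5em]
\item[(i)] The field $u(\cdot,t)$ is supported in $B_{C\ell(t)}$, and for all $j\geq0$
\begin{equation}
\|\nabla^ju(\cdot,t)\|_{L^\infty(\Rr^3)}\leq C_j\,\frac{\ell(t)^{1-j}}{(-t)} .
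\label{eq:bounds}
\end{equation}
\item[(ii)] The set $\cN$ contains $\{|x|<c\,\ell(t)\}$. A particle which lies in $\cN$ at some time lies in $\cN$ at all earlier times.
\item[(iii)] In $\cN$, the pair $(u,p)$ solves the unforced equations~\eqref{eq:NS} for every $\nu\geq0$.
\item[(iv)] In $\cN$, the vorticity depends only on $t$, and $c\leq(-t)|\omega|\leq C$.
\end{itemize}
If $\ell(t)=(-t)^\gamma$, then $u$ satisfies~\eqref{eq:DSS}.
\end{theorem}

\begin{remark}
The following comments explain the scope of Theorem~\ref{thm:length}.
\begin{itemize}[leftmargin=2em]
\item[(a)] Suppose that $\ell(t)^2/(-t)\to\infty$ as $t\to0^-$. By (iv), the circulation around a circle of radius $c\,\ell(t)/2$, centered at the origin and normal to $\omega$, is comparable to $\ell(t)^2/(-t)$. It diverges, and so does the velocity. The bounds~\eqref{eq:bounds} include those assumed in~\cite[Theorem 1.2]{CIV2}. Without axisymmetry, these bounds do not imply regularity if the equations are used only along the past of the collapsing region.
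\item[(b)] On $\Rr^3$, the pair $(u,p)$ solves~\eqref{eq:NS} with a force which vanishes in $\cN$. By (ii), a particle on which this force has acted never enters $\cN$. The force is singular as $t\to0^-$. For $\nu>0$ it cannot be removed while keeping $u$ unchanged in $\cN$, because bounded mild solutions are real-analytic in $x$.
\item[(c)] Let $\ell=(-t)^\gamma$ with $\gamma\geq2/5$. Then $\|u(\cdot,t)\|_{L^2}^2\leq C(-t)^{5\gamma-2}$ is less than some $E_0$ on $[-1,0)$. Let $\tilde u\in C_c^\infty$ be divergence free, of unit $L^2$ norm, and supported far from the origin. The field $u+(E_0-\|u\|_{L^2}^2)^{1/2}\tilde u$ has constant energy on $[-1,0)$, and it satisfies $\|\nabla\omega\|_{L^\infty}\leq C(-t)^{-1-\gamma}$, which is the hypothesis of~\cite[Theorem 2.1]{CIV1}. Thus conservation of energy, together with the exact Euler equations on $\cN$, cannot improve the exponent $2/5$.
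\end{itemize}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
For $k\in\mathbb Z$ let $t_k=-\Lambda^k$, $\ell_k=\ell(t_k)$, and $I_k=[t_{k+1},t_k]$. Note that $k$ increases toward the past. We choose $\Lambda\geq10^6$ and $\rho\in[1,\Lambda^{1/2}]$ so that
\begin{equation}
3\rho+301\log\Lambda\leq\frac{\ell_{k+1}}{2\ell_k},\qquad\mbox{for all}\qquad k\in\mathbb Z .
\label{eq:fit}
\end{equation}
By~\eqref{eq:admissible}, this holds with $\rho=1$ and any sufficiently large $\Lambda$. From now on, constants may depend on $\Lambda$, $\rho$, and $\ell$. We apply Proposition~\ref{prop:cycle}, and we let $\cR$ be a rotation by the angle $\pi$ which exchanges $e_3$ and $n$. In particular $\cR^2=\mathrm{Id}$.

On $I_k$ we run the cycle in reverse. With
\[
\kappa_k=\frac2{(\Lambda-1)\Lambda^k},\qquad t'=\kappa_k(t_k-t)\in[0,2],\qquad x'=\ell_k^{-1}\cR^kx,
\]
we define
\begin{equation}
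\bar u(x,t)=-\kappa_k\ell_k\,\cR^ku^0(x',t'),\qquad \bar p(x,t)=\kappa_k^2\ell_k^2\,p^0(x',t'),\qquad X_k(a,t)=\ell_k\cR^kX(a,t').
\label{eq:pieces}
\end{equation}
This transformation is a symmetry of the Euler equations. Hence $(\bar u,\bar p)$ is an Euler flow on the tube
\[
\mathcal T_k=\{(X_k(a,t),t)\colon|a|<3/2,\ t\in I_k\},
\]
with trajectories $X_k$ and with vorticity $\bar\omega(t)=-\kappa_k\cR^k\omega^0(t')$.

Near $t_{k+1}$, the piece on $I_k$ is the rigid rotation of $\Rr^3$ with vorticity
\[
-\kappa_k\Lambda^{-1}\cR^kn=-\kappa_{k+1}\cR^{k+1}e_3 ,
\]
and so is the piece on $I_{k+1}$. Therefore $(\bar u,\bar p)$ is smooth on $\Rr^3\times(-\infty,0)$. Moreover, there is $\delta\in(0,1/2)$, independent of $k$, such that the flow is a rigid rotation for $|t-t_k|<\delta|t_k|$. We define the open set
\[
\cN=\bigcup_{k\in\mathbb Z}\Bigl(\mathcal T_k\cup\bigl\{|x|<\tfrac32\ell_k,\ |t-t_k|<\delta|t_k|\bigr\}\Bigr).
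\]
To see that $\cN$ is open, note that the end of $\mathcal T_k$ at time $t_k$ is the ball $B_{3\ell_k/2}$. At the other end, \eqref{eq:cycle:bounds} and~\eqref{eq:fit} give
\begin{equation}
X_k(B_2,t_{k+1})\subset\overline{B_{\ell_{k+1}/2}} .
\label{eq:trap}
\end{equation}

Now follow a particle of $\cN$ backward in time. If it starts in the $k$-th cylinder, it rotates rigidly until it lies in $\mathcal T_k$. It then stays in $\mathcal T_k$ until time $t_{k+1}$. By~\eqref{eq:trap}, it continues in $\mathcal T_{k+1}$ with a label $|a|\leq1/2$, and so on. This proves the second assertion of (ii). Since $X(0,t')=0$, the sets $X(B_1,t')$ with $0\leq t'\leq2$ contain a fixed ball about the origin. As $\ell(t)$ is comparable to $\ell_k$ on $I_k$, the first assertion of (ii) follows.

In $\cN$ the Euler equations hold, and the vorticity is $\bar\omega(t)$. Hence $\Delta\bar u=-\nabla\times\bar\omega=0$ there, which gives (iii). Property (iv) holds because $\omega^0$ does not vanish on $[0,2]$, and $\kappa_k$ is comparable to $1/(-t)$ on $I_k$.

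Lastly, we cut off the rotation at infinity. Fix a bump function $\phi\geq0$ on $(1,2)$ with unit integral, and let $R(t)=R_*\int\ell(\mu t)\phi(\mu)\,d\mu$. This function is smooth and comparable to $\ell(t)$. We take $R_*$ so large that $\cN\subset\{|x|<R(t)\}$. Let $\chi$ be smooth, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and set
\[
u=\bar u-\Bigl(1-\chi\Bigl(\frac{|x|}{R(t)}\Bigr)\Bigr)\,\frac{\bar\omega(t)\times x}2,\qquad
p=\bar p-\Bigl(1-\chi\Bigl(\frac{|x|}{R(t)}\Bigr)\Bigr)\,\frac{|\bar\omega(t)\times x|^2}8 .
\]
The field $u$ is divergence free, because $\bar\omega\times x$ is tangent to spheres. Nothing has changed in $\cN$, and (i) follows from~\eqref{eq:u0} and~\eqref{eq:pieces}.

If $\ell=(-t)^\gamma$, then $R(t)$ is a multiple of $(-t)^\gamma$. Replacing $k$ by $k+2$ in~\eqref{eq:pieces} gives~\eqref{eq:DSS} with $\lambda=\Lambda^2$. The pressure and the set $\cN$ are invariant under the same scaling.
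\end{proof}

\subsection{The periodic profile}
\label{sec:periodic}
It remains to find a domain with a smooth outgoing boundary inside $\cN$, and to estimate its stretching exponent.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the preceding construction with $\ell=(-t)^\gamma$ and $\rho=\Lambda^\gamma/12$. We take $\Lambda\geq10^6$ so large that $301\log\Lambda\leq\Lambda^\gamma/4$. Then $1\leq\rho\leq\Lambda^{1/2}$, because $\gamma\leq1/2$, and~\eqref{eq:fit} holds. Let
\[
\cK=\{(X_k(a,t),t)\colon k\in\mathbb Z,\ |a|\leq1,\ t\in I_k\}\subset\cN .
\]
We pass to similarity variables, keeping the names of the sets. Then $(U,P)$ solves~\eqref{eq:profile} in $\cN$, and $U$, $P$, $\cN$, $\cK$ are periodic with period $\tau_*=2\log\Lambda$. The set $\cK$ is compact modulo the period, and it contains $B_c\times\Rr$ for some $c>0$. By~\eqref{eq:trap}, every backward trajectory from $\cN$ enters $\cK$ within time $\tau_*$, and no backward trajectory leaves $\cK$.

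Let $g\geq0$ be a smooth periodic function on $\Rr^3\times\Rr$ whose zero set is exactly $\cK$. On $\cN$ we define
\[
\mathcal G(y,\tau)=\int_0^{\tau_*}g\bigl(Y_s(y,\tau),\tau-s\bigr)\,ds .
\]
This function is smooth, periodic, and nonnegative, and it vanishes exactly on $\cK$. The integrand vanishes at $s=\tau_*$, and therefore
\begin{equation}
(\partial_\tau+V\cdot\nabla)\mathcal G=g\qquad\mbox{in}\qquad\cN .
\label{eq:Lyapunov}
\end{equation}
Choose a periodic open set $\cN'\supset\cK$ whose closure lies in $\cN$. Fix $0<c_1<\min_{\partial\cN'}\mathcal G$, and let
\[
\cD=\{(y,\tau)\in\cN'\colon\mathcal G(y,\tau)<c_1\}.
\]
Then $\cK\subset\cD$ and $\overline\cD\subset\cN'$. On $\partial\cD$ we have $\mathcal G=c_1$, and hence $g>0$. By~\eqref{eq:Lyapunov}, $\partial\cD$ is a smooth hypersurface along which $(V,1)$ points strictly outward. Thus $(\cD,U,P)$ is an outgoing periodic profile. By Theorem~\ref{thm:length}(iv), its vorticity is independent of $y$ and never vanishes.

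The lower bound for $\hh$ is Proposition~\ref{prop:Kelvin}. For the upper bound, let $\tau_k=-k\log\Lambda$, which corresponds to $t_k$. On $B_1$, the backward flow from $\tau_k$ to $\tau_{k+1}$ is the map
\[
y\mapsto\Lambda^{-\gamma}\cR^kX(\cR^ky,2).
\]
It sends $B_1$ into $\overline{B_{1/2}}$, and by~\eqref{eq:cycle:bounds} its gradient is at most $12C_0\Lambda^{1-2\gamma}\log\Lambda$. Every backward trajectory from $\overline\cD$ consists of such steps, together with an initial and a final segment of duration at most $\tau_*$. The gradient of the flow over these two segments is bounded, because $\nabla V$ is bounded. Hence
\[
\hh\leq1-2\gamma+\frac{\log(12C_0\log\Lambda)}{\log\Lambda}.
\]
Since $C_0$ is an absolute constant, the last term is smaller than $\varepsilon$ when $\Lambda$ is large.
\end{proof}

\end{document}
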